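# A short proof of the stable limit theorem for periodic jump-diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franke proved that the solution of a stochastic differential equation with periodic coefficients, driven by a non-degenerate symmetric $\alpha$-stable process with $1<\alpha<2$, converges after centring and rescaling to a stable process with an averaged Lévy measure. We give a short proof from textbook facts. It uses no transition density of the solution, no smooth corrector and no semimartingale characteristics. The ergodic estimate it needs is proved directly, from the error bound for one Euler step. The proof covers every non-degenerate spectral measure, symmetric or not, and requires only Lipschitz coefficients.

## 1. The theorem

Let $1<\alpha<2$, and let $\mu$ be a finite measure on $S^{d-1}$ such that

$$
\inf_{|e|=1}\int_{S^{d-1}}|e\cdot\theta|^\alpha\,\mu(d\theta)>0. \tag{1}
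$$

In polar coordinates $y=r\theta$, put $\nu(dy)=r^{-1-\alpha}\,dr\,\mu(d\theta)$. Let

$$
L_t=\int_0^t\!\int y\,\tilde N(ds,dy)
$$

be the centred stable process with Lévy measure $\nu$. Here $\tilde N$ is a compensated Poisson random measure with intensity $ds\,\nu(dy)$.

Let $\Lambda\subset\mathbb R^d$ be a lattice with compact quotient $\mathbb T=\mathbb R^d/\Lambda$. We identify functions on $\mathbb T$ with $\Lambda$-periodic functions on $\mathbb R^d$. Let $X=X^x$ solve

$$
X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_{s-})\,dL_s. \tag{2}
$$

**Theorem.** *Let $b:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to \mathrm{GL}(\mathbb R^d)$ be Lipschitz and $\Lambda$-periodic. Then $X$ modulo $\Lambda$ has a unique invariant probability measure $\pi$. For every $x$, the processes*

$$
X^{(n)}_t=n^{-1/\alpha}\bigl(X_{nt}-x-nt\,\pi(b)\bigr),\qquad \pi(b)=\int_{\mathbb T}b\,d\pi,
$$

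*converge in law, in the Skorokhod $J_1$ topology on $D([0,\infty),\mathbb R^d)$, to the centred $\alpha$-stable Lévy process $X^*$ with Lévy measure*

$$
\bar\nu(B)=\int_{\mathbb T}\nu\{y:\sigma(z)y\in B\}\,\pi(dz).
$$

Franke's theorem [9, Theorem 1] is the case in which $\mu$ is symmetric and $b,\sigma$ are of class $C^3$.

### Previous work

Franke's theorem answered a question of Bensoussan, Lions and Papanicolaou [5]. His proof has three parts:

1. Kolokoltsov's heat kernel bounds [15] and Doeblin's theorem give exponential mixing on $\mathbb T$.
2. Estimates from [15] on second derivatives of the heat kernel give a $C^2$ corrector, that is, a solution of the Poisson equation with right-hand side $b-\pi(b)$.
3. The convergence theorem for semimartingale characteristics [12] is applied to two sequences of martingales.

Later work has widened the class of models. Huang, Duan and Song [10, 11] treat further stable-driven equations and non-symmetric jump processes, again with correctors and characteristics. Chen, Chen, Kumagai and Wang [6] give a generator proof for a broad class of Lévy-type operators, including singular and non-symmetric ones. They assume exponential ergodicity and, when centring is needed, a corrector with bounded gradient; they verify these assumptions separately in examples. Kremp and Perkowski [16] allow distributional drifts with additive noise, using a spectral gap and a Poisson equation. The recent papers of Sandrić [18] and Yin [19] treat related models by exponential ergodicity and characteristics.

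The deepest input in Franke's proof is the heat kernel theory. It is especially delicate for singular spectral measures, which (1) allows: stable-like processes with singular jump kernels can have unbounded transition densities [14].

### What is new

The contribution of this paper is the proof, which removes all three parts above. It rests on two comparisons of scale.

* **Small times: $t\ll t^{1/\alpha}$, because $\alpha>1$.** One Euler step has error $O(t)$, while the noise has size $t^{1/\alpha}$. This gives both an equicontinuity estimate and a maximum principle. Together they show that centred integrals along the path up to time $n$ are $O(\sqrt n)$.
* **Large times: $\sqrt n\ll n^{1/\alpha}$, because $\alpha<2$.** The centred drift is therefore negligible as it stands. One estimate on characteristic functions then gives both tightness and the limit law.

No regularity, irreducibility or mixing theorem for stable-driven equations is quoted. To my knowledge, no earlier proof is self-contained in this sense. Exponential mixing and a $C^2$ corrector are neither needed nor proved.

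The individual devices have precedents. Fournier and Printems [8] and Debussche and Fournier [7] balance an Euler error against the smoothness of the noise to prove that densities exist. Bounding an oscillation by compactness and a strong maximum principle is standard in ergodic problems for elliptic equations [3, 4]. The touching-ball argument goes back to Hopf and Bony. The variance computation in Corollary 3 is the usual one, also used in [9], and the exponential martingale method is classical [12].

### Standard facts and notation

Besides Itô's formula, Itô's isometry and the Arzelà–Ascoli theorem, we use the following facts.

**(F1) Lipschitz equations** ([2, Chapter 6], [17, Chapter V]). Equation (2) has a unique càdlàg solution for each $x$. The solutions form a strong Markov family, and $P_tf(x)=\mathbb E f(X^x_t)$ is continuous in $x$ for bounded continuous $f$.

By uniqueness, $X^{x+\lambda}=X^x+\lambda$ for $\lambda\in\Lambda$, so $P_t$ acts on $C(\mathbb T)$. Since $\mathbb T$ is compact, there is at least one invariant probability measure $\pi$ (Krylov–Bogolyubov). We fix one.

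**(F2) Aldous's criterion** ([1], [13, Theorems 16.10 and 16.11]). Let $Y^n,Y$ be càdlàg processes in $\mathbb R^d$ such that the finite-dimensional distributions of $Y^n$ converge to those of $Y$. Suppose that $Y^n_{\tau_n+h_n}-Y^n_{\tau_n}\to0$ in probability whenever the $\tau_n$ are uniformly bounded stopping times of $Y^n$ and the $h_n$ are positive constants tending to $0$. Then $Y^n\to Y$ in law in the $J_1$ topology.

We have $\mathbb E e^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$, where

$$
\psi(\xi)=\int\bigl(1-e^{i\xi\cdot y}+i\xi\cdot y\bigr)\,\nu(dy).
$$

The function $\psi$ is continuous and $\psi(a\xi)=a^\alpha\psi(\xi)$ for $a>0$. Hence $L_t$ has the law of $t^{1/\alpha}L_1$. The variable $L_1$ is integrable with mean zero. By (1),

$$
\operatorname{Re}\psi(\xi)=c_\alpha\int|\xi\cdot\theta|^\alpha\mu(d\theta)\ge c|\xi|^\alpha
$$

with $c>0$, so by Fourier inversion $L_1$ has a Lipschitz density $p$.

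We write $\|\cdot\|$ for the supremum norm. By periodicity, $b$, $\sigma$ and $\sigma^{-1}$ are bounded. The letter $C$ denotes constants that depend only on $d,\alpha,\mu,b,\sigma$.

## 2. Two elementary estimates

**Lemma 1.**

*(a) For all $x\in\mathbb R^d$ and $t\ge0$,*

$$
\mathbb E\,|X^x_t-x-\sigma(x)L_t|\le Ct.
$$

*(b) For all Borel $g:\mathbb R^d\to[0,1]$ and all $h\in\mathbb R^d$,*

$$
\mathbb E g(L_1+h)-\mathbb E g(L_1)\le C|h|^{1/(d+1)}.
$$

*Proof.* (a) Write $L=M+V$, where $M$ and $V$ are the compensated integrals over $\{|y|\le1\}$ and $\{|y|>1\}$. Then $M$ is a square-integrable Lévy martingale. The expected total variation of $V$ on $[0,t]$ is at most $Ct$, because $\int_{|y|>1}|y|\,\nu(dy)<\infty$.

We have $X_t-x=A_t+B_t$, where

$$
A_t=\int_0^t\sigma(X_{s-})\,dM_s,\qquad B_t=\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_{s-})\,dV_s.
$$

The coefficients are bounded, so $\mathbb E|A_t|^2\le Ct$ and $\mathbb E|B_t|\le Ct$. Since $\sigma$ is bounded and Lipschitz,

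$$
\mathbb E|\sigma(X_s)-\sigma(x)|^2\le C\,\mathbb E\min\{1,|A_s+B_s|^2\}\le C\,\mathbb E\bigl(|A_s|^2+|B_s|\bigr)\le Cs.
$$

Itô's isometry now gives $\mathbb E|A_t-\sigma(x)M_t|^2\le Ct^2$. Thus each of the three terms on the right of

$$
X_t-x-\sigma(x)L_t=\bigl(A_t-\sigma(x)M_t\bigr)+B_t-\sigma(x)V_t
$$

has $L^1$ norm at most $Ct$.

(b) Let $h\neq0$. The difference equals $\int g(z+h)\,(p(z)-p(z+h))\,dz$. For any $R>0$, this is at most

$$
\int_{|z|\le R}|p(z)-p(z+h)|\,dz+\mathbb P(|L_1|>R)\le CR^d|h|+C/R.
$$

Take $R=|h|^{-1/(d+1)}$. ∎

## 3. The ergodic estimate

For real $u\in C(\mathbb T)$, put

$$
\operatorname{osc}u=\max u-\min u,\qquad [u]=\sup_{t>0}\frac{\|P_tu-u\|}{t}\in[0,\infty].
$$

**Proposition 2.** *There is a constant $K\in(0,\infty)$ such that $\operatorname{osc}u\le K[u]$ for all real $u\in C(\mathbb T)$.*

*Proof.* **Step 1. The functions $u\in C(\mathbb T)$ with $0\le u\le1$ and $[u]\le1$ are equicontinuous.**

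Take such a $u$, and let $\omega(r)=\sup_{|x-y|\le r}|u(x)-u(y)|$. Fix $0<r\le1$ and define

$$
v(x)=\inf_{z\in\mathbb R^d}\bigl\{u(z)+|x-z|/r\bigr\}.
$$

This function is $(1/r)$-Lipschitz, and

$$
0\le v\le u\le v+\omega(r). \tag{3}
$$

For the last inequality, note that the expression in braces is at least $u(x)-\omega(r)$ if $|x-z|\le r$, and at least $1\ge u(x)$ otherwise.

Let $|x-y|\le2r$ and $t>0$. By $[u]\le1$ and (3),

$$
u(x)-u(y)\le 2t+P_tu(x)-P_tu(y)\le 2t+\omega(r)+\mathbb E v(X^x_t)-\mathbb E v(X^y_t).
$$

On the right, replace $X^x_t$ by $x+\sigma(x)L_t$ and $X^y_t$ by $y+\sigma(x)L_t$, with the same matrix $\sigma(x)$ in both. By Lemma 1(a) and $|\sigma(x)-\sigma(y)|\le Cr$, each replacement has $L^1$ error at most $C(t+rt^{1/\alpha})$. Since $v$ is $(1/r)$-Lipschitz, the total cost is at most $C(t/r+t^{1/\alpha})$.

After the replacement, the difference of expectations is $\mathbb E g(L_1+h)-\mathbb E g(L_1)$, where

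$$
g(z)=v\bigl(y+t^{1/\alpha}\sigma(x)z\bigr),\qquad h=t^{-1/\alpha}\sigma(x)^{-1}(x-y).
$$

Apply Lemma 1(b) and take the supremum over $x,y$:

$$
\omega(2r)\le\omega(r)+C\Bigl(t/r+t^{1/\alpha}+\bigl(r\,t^{-1/\alpha}\bigr)^{1/(d+1)}\Bigr).
$$

Choose $t=r^{(1+\alpha)/2}$. Since $1<(1+\alpha)/2<\alpha$, all three error terms are positive powers of $r$. So there is $\beta=\beta(\alpha,d)>0$ such that

$$
\omega(2r)\le\omega(r)+Cr^\beta\qquad(0<r\le1).
$$

Sum this over the radii $r/2,r/4,\dots$. Since $u$ is uniformly continuous, $\omega(0+)=0$, and we obtain $\omega(r)\le Cr^\beta$ with $C$ independent of $u$.

**Step 2. If $u\in C(\mathbb T)$ and $P_tu=u$ for all $t$, then $u$ is constant.**

Let $F=\{x\in\mathbb R^d:u(x)=\max u\}$, a non-empty closed set. Suppose that some point $z$ lies outside $F$. Choose $x\in F$ nearest to $z$, and put $\rho=|z-x|>0$ and $e=(z-x)/\rho$.

For each $t$ we have $\mathbb E u(X^x_t)=u(x)=\max u$. So almost surely $X^x_t\in F$, and therefore $|X^x_t-z|\ge\rho$. By Lemma 1(a) with $t=\varepsilon^\alpha$,

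$$
\mathbb E\bigl(\rho-|x-z+\varepsilon\sigma(x)L_1|\bigr)^+\le C\varepsilon^\alpha .
$$

Divide by $\varepsilon$ and let $\varepsilon\downarrow0$. Since $\alpha>1$, Fatou's lemma gives

$$
\mathbb E\bigl(e\cdot\sigma(x)L_1\bigr)^+=0.
$$

The variable $e\cdot\sigma(x)L_1$ has mean zero, so it vanishes almost surely. This is impossible, because $L_1$ has a density and $\sigma(x)$ is invertible. Hence $F=\mathbb R^d$.

**Step 3. Compactness.**

Suppose the proposition is false. After subtracting constants and rescaling, we find $u_k\in C(\mathbb T)$ with

$$
\min u_k=0,\qquad \max u_k=1,\qquad [u_k]\le1/k.
$$

By Step 1, a subsequence converges uniformly. Its limit $u$ satisfies $\operatorname{osc}u=1$ and $P_tu=u$ for all $t$. This contradicts Step 2. ∎

**Corollary 3.** *The invariant probability measure $\pi$ is unique. For every continuous periodic $f$, with real, complex or vector values, there is a constant $C_f$ such that*

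$$
\sup_x\ \mathbb E\,\Bigl|\int_0^T\bigl(f(X^x_s)-\pi(f)\bigr)\,ds\Bigr|\le C_f\sqrt T\qquad(T\ge0). \tag{4}
$$

*Proof.* We may assume that $f$ is real and $\pi(f)=0$. Put $u_T=\int_0^TP_sf\,ds\in C(\mathbb T)$. Then

$$
P_tu_T-u_T=\int_T^{T+t}P_sf\,ds-\int_0^tP_sf\,ds,
$$

so $[u_T]\le2\|f\|$. Also $\pi(u_T)=0$. Proposition 2 therefore gives

$$
\|u_T\|\le\operatorname{osc}u_T\le2K\|f\|\qquad\text{for all }T.
$$

If $\pi'$ is any invariant probability measure, then $T\pi'(f)=\pi'(u_T)$ is bounded in $T$, so $\pi'(f)=0$. As $f$ was arbitrary subject to $\pi(f)=0$, this shows that $\pi'=\pi$.

Finally, by the Markov property,

$$
\mathbb E\Bigl(\int_0^Tf(X_s)\,ds\Bigr)^2=2\int_0^T\mathbb E\bigl[f(X_s)\,u_{T-s}(X_s)\bigr]\,ds\le4K\|f\|^2\,T.
$$

The Cauchy–Schwarz inequality gives (4). ∎

## 4. Proof of the theorem

Fix $\xi\in\mathbb R^d$ and put $q(z)=\psi(\sigma(z)^\top\xi)$, a continuous periodic function. By Fubini's theorem,

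$$
\bar\psi(\xi):=\pi(q)=\int\bigl(1-e^{i\xi\cdot y}+i\xi\cdot y\bigr)\,\bar\nu(dy).
$$

Thus $\mathbb E e^{i\xi\cdot X^*_t}=e^{-t\bar\psi(\xi)}$. Like $\psi$, the function $\bar\psi$ is positively homogeneous of degree $\alpha$, so $X^*$ is indeed $\alpha$-stable.

**The characteristic function.** We claim that for every $T>0$ and $n\ge1$,

$$
\sup_x\ \sup_{0\le t\le T}\ \bigl|\mathbb E e^{i\xi\cdot X^{(n)}_t}-e^{-t\bar\psi(\xi)}\bigr|\le C_{\xi,T}\;n^{1/2-1/\alpha}. \tag{5}
$$

The right-hand side tends to zero because $\alpha<2$.

Let $H_s=n^{-1/\alpha}\sigma(X_{s-})^\top\xi$ and

$$
Z_t=\exp\Bigl(i\int_0^tH_s\cdot dL_s+\int_0^t\psi(H_s)\,ds\Bigr).
$$

By Itô's formula,

$$
Z_t=1+\int_0^t\!\int Z_{s-}\bigl(e^{iH_s\cdot y}-1\bigr)\,\tilde N(ds,dy).
$$

So $Z$ is a local martingale. It is bounded on bounded time intervals, and hence $\mathbb E Z_{nt}=1$.

For $t\le T$, put

$$
Q=n^{-1/\alpha}\int_0^{nt}\sigma(X_{s-})\,dL_s,
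$$

$$
D=n^{-1/\alpha}\int_0^{nt}\bigl(b(X_s)-\pi(b)\bigr)\,ds,\qquad
S=n^{-1}\int_0^{nt}\bigl(q(X_s)-\pi(q)\bigr)\,ds.
$$

Then $X^{(n)}_t=Q+D$. Since $\psi(H_s)=n^{-1}q(X_{s-})$, the identity $\mathbb E Z_{nt}=1$ reads

$$
\mathbb E e^{i\xi\cdot Q+S}=e^{-t\bar\psi(\xi)}.
$$

Using $|S|\le2T\|q\|$, we obtain

$$
\bigl|\mathbb E e^{i\xi\cdot X^{(n)}_t}-e^{-t\bar\psi(\xi)}\bigr|
=\bigl|\mathbb E\bigl[e^{i\xi\cdot Q}\,(e^{i\xi\cdot D}-e^{S})\bigr]\bigr|
\le|\xi|\,\mathbb E|D|+e^{2T\|q\|}\,\mathbb E|S|.
$$

By (4), $\mathbb E|D|\le C_b\sqrt T\,n^{1/2-1/\alpha}$ and $\mathbb E|S|\le C_q\sqrt T\,n^{-1/2}$. Since $n^{-1/2}\le n^{1/2-1/\alpha}$, this proves (5).

**Convergence of the processes.** Let $(\mathcal F_t)$ be the underlying filtration, and let $\tau$ be a bounded stopping time of $X^{(n)}$. Then $n\tau$ is an $(\mathcal F_t)$-stopping time. Because (5) is uniform in the starting point, the strong Markov property gives, for $0\le t\le T$,

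$$
\Bigl|\mathbb E\bigl[e^{i\xi\cdot(X^{(n)}_{\tau+t}-X^{(n)}_\tau)}\,\big|\,\mathcal F_{n\tau}\bigr]-e^{-t\bar\psi(\xi)}\Bigr|\le C_{\xi,T}\;n^{1/2-1/\alpha}\quad\text{a.s.} \tag{6}
$$

This yields both hypotheses of (F2).

First, let $0=t_0<t_1<\dots<t_m$ and $\xi_1,\dots,\xi_m\in\mathbb R^d$. Applying (6) successively with $\tau=t_{m-1},\dots,t_0$ gives

$$
\mathbb E\exp\Bigl(i\sum_{j=1}^m\xi_j\cdot\bigl(X^{(n)}_{t_j}-X^{(n)}_{t_{j-1}}\bigr)\Bigr)\longrightarrow\prod_{j=1}^me^{-(t_j-t_{j-1})\bar\psi(\xi_j)}.
$$

So the finite-dimensional distributions of $X^{(n)}$ converge to those of $X^*$.

Second, let $\tau_n$ and $h_n\to0$ be as in (F2), and take expectations in (6) with $\tau=\tau_n$ and $t=h_n$. The characteristic function of $X^{(n)}_{\tau_n+h_n}-X^{(n)}_{\tau_n}$ tends to $1$ at every $\xi$. Hence this increment tends to $0$ in probability.

By (F2), $X^{(n)}\to X^*$ in law in the $J_1$ topology. ∎

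## References

1. D. Aldous, Stopping times and tightness, *Ann. Probab.* 6 (1978), 335–340.
2. D. Applebaum, *Lévy Processes and Stochastic Calculus*, 2nd ed., Cambridge University Press, 2009.
3. M. Arisawa and P.-L. Lions, On ergodic stochastic control, *Comm. Partial Differential Equations* 23 (1998), 2187–2217.
4. G. Barles, E. Chasseigne, A. Ciomaga and C. Imbert, Large time behavior of periodic viscosity solutions for uniformly elliptic integro-differential equations, arXiv:1210.5691.
5. A. Bensoussan, J.-L. Lions and G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*, North-Holland, 1978.
6. X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang, Periodic homogenization of non-symmetric Lévy-type processes, *Ann. Probab.* 49 (2021); arXiv:2007.03388.
7. A. Debussche and N. Fournier, Existence of densities for stable-like driven SDE's with Hölder continuous coefficients, *J. Funct. Anal.* 264 (2013), 1757–1778.
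8. N. Fournier and J. Printems, Absolute continuity for some one-dimensional processes, *Bernoulli* 16 (2010); arXiv:0804.3037.
9. B. Franke, A functional non-central limit theorem for jump-diffusions with periodic coefficients driven by stable Lévy-noise, *J. Theoret. Probab.* 20 (2007), 1087–1100; arXiv:math/0611852.
10. Q. Huang, J. Duan and R. Song, Homogenization of nonlocal partial differential equations related to stochastic differential equations with Lévy noise, *Bernoulli* 28 (2022); arXiv:1804.06555.
11. Q. Huang, J. Duan and R. Song, Homogenization of non-symmetric jump processes, *Adv. Appl. Probab.* 56 (2024), 1–33.
12. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
13. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
14. V. Knopova, A. Kulik and R. Schilling, Construction and heat kernel estimates of general stable-like Markov processes, arXiv:2005.08491.
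15. V. Kolokoltsov, Symmetric stable laws and stable-like jump-diffusions, *Proc. London Math. Soc.* 80 (2000), 725–768.
16. H. Kremp and N. Perkowski, Periodic homogenization for singular Lévy SDEs, arXiv:2309.16225.
17. P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2004.
18. N. Sandrić, A note on functional non-central limit theorem for periodic regime-switching stable-like processes, arXiv:2610.30342.
19. K. Yin, A stable limit theorem for SDEs driven by multiplicative $\alpha$-stable processes, arXiv:2609.01520.
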